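\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{A pointwise proof of the localization theorem in equivariant \'etale cohomology.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B.~Morin has proved in \cite{Morin} that the modified equivariant \'etale cohomology of a noetherian scheme is concentrated along the ramification locus. We give a short proof of this theorem, in which one exact sequence reduces everything to the case of fields. It uses neither Godement resolutions nor the affine base change theorem of Gabber and Huber. It also shows that the torsion and affineness hypotheses in the second half of the theorem are unnecessary.
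\end{abstract}

\maketitle

\section{Introduction.}

In arithmetic topology, the primes which ramify in a Galois extension of number fields play the role of the branch knots of a covering of 3-manifolds. For a cyclic group of prime order, A.~Sikora has bounded their number in both settings (cf \cite{Sikora}). His topological argument rests on a theorem of R.~Swan, according to which equivariant Tate cohomology ignores the part of a finite-dimensional space where the group acts freely (cf \cite{Swan}). To carry this argument over to number fields, B.~Morin introduced in \cite{Morin} the modified equivariant \'etale cohomology groups $\Hh^*_G(X;F)$ and established the analogue of Swan's theorem.

His proof constructs an equivariant Godement resolution and uses it to treat free actions. Two computations with products of stalks then allow $X$ to be replaced by an \'etale neighbourhood of the ramification locus $Z$, and hence by the limit $\widetilde Z$ of these neighbourhoods. The last passage, from $\widetilde Z$ to $Z$, calls on a much deeper result, the affine analogue of proper base change due to O.~Gabber and R.~Huber (cf \cite{Gabber}, \cite{Huber}). We know of no other proof in this generality. The later localization theorems of L.~Illusie and W.~Zheng (cf \cite{IZ} 7) and of A.~Khan and C.~Ravi (cf \cite{KR}) concern a different construction, in which one inverts classes attached to characters of the group.

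Our purpose is to give a direct and elementary proof. The definitions are recalled in section 2, and section 3 establishes the following statement.

\begin{thm*}
Let a finite group $G$ act admissibly on a noetherian scheme $X$. Let $i:Z\to X$ be the ramification locus, that is, the locus of points with non-trivial inertia group, and let $\phi:\widetilde Z\to X$ be the projective limit of its \'etale neighbourhoods. If $F$ is a $G$-sheaf on $X$ which is adapted (\ref{adapted}) on $X-Z$, then both canonical morphisms
$$\Hh^*_G(X;F)\longrightarrow\Hh^*_G(\widetilde Z;\phi^*F)\longrightarrow\Hh^*_G(Z;i^*F)$$
are isomorphisms.
\end{thm*}

This contains the main theorem of \cite{Morin} (3.10 and 3.11 there), in which the comparison with $Z$ assumes that $F$ is torsion and that $Z$ lies in an affine open subset.

We compare $X$ with $Z$ first. The reason this is possible is that $\Hh^*_G(X;N)$ vanishes as soon as the same groups vanish over the residue fields of $X$ and their separable extensions. For the kernel $N$ of $F\to i_*i^*F$, the latter condition is a question of Galois cohomology. The assertion about $\widetilde Z$ follows, because the same argument applies to the equivariant neighbourhoods of $Z$. We compare the two proofs in section 4.

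Several ingredients are borrowed. The use of the kernel $N$ is customary in Smith theory (cf \cite{TV} 3). The induction in section 3.2 adapts the arguments of K.~Brown and S.~Gersten \cite{BG} and of Y.~Nisnevich \cite{Nis}; see also \cite{CM} 3, where \'etale cohomological dimension is controlled by residue fields in this way. The truncation in section 3.1 and the product of translates in section 3.3 come from \cite{Morin} 3.3 and 3.9. These arguments are all given in full, and no result of \cite{Morin} is assumed.

\section{Modified equivariant \'etale cohomology.}

Throughout, $G$ is a finite group and sheaves are abelian sheaves for the \'etale topology. The inverse image of a sheaf is often denoted by the same letter. An action is \emph{admissible} if the scheme is covered by stable affine open subsets.

\subsection{Equivariant cohomology.}
Let $X$ be a $G$-scheme and $Ab(G;X)$ the abelian category of $G$-sheaves on $X$, that is, of sheaves with an action of $G$ compatible with the action on $X$. The exact functor $L\mapsto\bigoplus_g g_*L$ is adjoint on both sides to the forgetful functor. Hence $Ab(G;X)$ has enough injectives, and these are injective as sheaves.

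Choose a complete resolution $W_*$ of $G$ by free $\ZZ[G]$-modules of finite rank. For a bounded below complex $M^*$ of $\ZZ[G]$-modules, let $\Hh^*(G;M^*)$ be the cohomology of the total complex
$$T^n(M^*):=\bigoplus_{p+q=n}\Hom_{\ZZ[G]}(W_p;M^q).$$
We call $M^*$ \emph{negligible} if $\Hh^*(G;M^*)=0$.

\begin{defn}[cf \cite{Morin} 2.7]
For a $G$-sheaf $F$ with injective resolution $I^*$ in $Ab(G;X)$, one sets $\Hh^*_G(X;F):=\Hh^*(G;I^*(X))$.
\end{defn}

\begin{lem}\label{formal}
The functor $\Hh^*(G;-)$ takes short exact sequences to long exact sequences, commutes with filtered inductive limits, and takes quasi-isomorphisms to isomorphisms. A bounded complex of negligible modules is negligible.
\end{lem}

\begin{proof}
Since the $W_p$ are free of finite rank, $T$ is exact and commutes with filtered inductive limits. This gives the first two assertions and, by induction on the length, the last one. For the third, it suffices (taking a cone) to show that an acyclic $M^*$ is negligible. The complexes $\Hom_{\ZZ[G]}(W_p;M^*)$ are then exact, so the largest $q$ occurring in a cocycle of $T(M^*)$ can be lowered by subtracting a coboundary. As $M^*$ is bounded below, one reaches zero.
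\end{proof}

\subsection{Classical facts.}
We shall use the following results.

\begin{itemize}
\item[(A)] If $S$ is a filtered projective limit of quasi-compact and quasi-separated $X$-schemes $S_\lambda$ with affine transition maps, then $H^q(S;F)=\varinjlim H^q(S_\lambda;F)$ for every sheaf $F$ on $X$ and every $q\geq0$ (cf \cite{SGA4} VII.5.8).
\item[(B)] If $S$ is a henselian local scheme with closed point $s$, then $H^*(S;F)\simeq H^*(s;F)$ for every sheaf $F$. Indeed, both sides are the Galois cohomology of the stalk (cf \cite{SGA4} VIII.8.6).
\item[(C)] The henselization of a noetherian local ring is noetherian, of the same finite dimension (cf \cite{EGA} 18.6.6 and 6.1.3).
\item[(D)] If $G$ acts admissibly and with trivial inertia groups on $S$, then $S\to S/G$ is an \'etale Galois covering with group $G$ (cf \cite{Raynaud} X). By Galois descent, inverse image is then an equivalence from sheaves on $S/G$ to $G$-sheaves on $S$.
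\item[(E)] If $K$ is a $\ZZ[G]$-module such that $H^r(D;K)=0$ for all subgroups $D\subseteq G$ and all $r\geq1$, then $K$ is negligible (the criterion of Nakayama and Tate, cf \cite{Serre} IX, theorem 8).
\end{itemize}

Let $I^*$ be an injective resolution of $F$ in $Ab(G;X)$ and let $S\to X$ be equivariant. Suppose that $S$, without its action, is a limit of \'etale $X$-schemes as in (A). Then the $I^q$ have no higher cohomology on $S$, so lemma \ref{formal} gives
\begin{equation}\label{compute}
\Hh^*_G(S;F)=\Hh^*(G;I^*(S)).
\end{equation}

\section{The localization theorem.}

We first prove a vanishing statement over fields, then pass from fields to noetherian schemes, and finally deduce the theorem.

\begin{defn}
A \emph{$G$-point} of $X$ is an equivariant morphism $\xi\to X$, where $\xi$ is a finite sum of spectra of fields, each separable algebraic over the residue field of its image. A $G$-sheaf $F$ on $X$ is \emph{pointwise trivial} if $\Hh^*_G(\xi;F)=0$ for every $G$-point $\xi$.
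\end{defn}

This property is plainly preserved by inverse image along any equivariant morphism whose residue extensions are separable algebraic.

\subsection{The unramified case.}
Let $\pi:X\to Y$ be an \'etale Galois covering with group $G$. By (D), a $G$-sheaf $F$ on $X$ can be written $F=\pi^*A$, with $A=(\pi_*F)^G$.

\begin{defn}[cf \cite{Morin} 3.1]\label{adapted}
The $G$-sheaf $F$ is \emph{adapted} if, for some $n\geq0$, one has $H^q(V;A)=0$ whenever $q>n$ and $V$ is \'etale over $Y$.
\end{defn}

Only affine $V$ will be used, so the variant of this definition in \cite{Morin} 3.6 is covered as well.

\begin{prop}\label{fields}
An adapted $G$-sheaf is pointwise trivial.
\end{prop}

\begin{proof}
Let $y\in Y$ and let $L/k(y)$ be separable algebraic. We claim that
\begin{equation}\label{bound}
H^q(\Spec L;A)=0\qquad\text{for }q>n.
\end{equation}
By (A) we may assume $L/k(y)$ finite. Then $L$ is the residue field of a point $v$ of an \'etale $Y$-scheme $V$. By (B) and (A), the group in question is $H^q(\Spec\mathcal O^h_{V,v};A)$, which is an inductive limit of groups $H^q(V';A)$ with $V'$ affine and \'etale over $Y$. This proves \eqref{bound}.

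Now let $\xi$ be a $G$-point, $I^*$ an injective resolution of $F|\xi$ in $Ab(G;\xi)$, and $M^*:=I^*(\xi)$. Each $M^q$ is an injective $\ZZ[G]$-module, because the functor of global sections is right adjoint to the exact functor of constant sheaves. In particular $M^q$ is negligible, and injective over every subgroup.

The inertia groups of $\xi$ are trivial, like those of $X$. By (D), $I^*$ therefore descends to an injective resolution of $A$ on $\xi/G$. For a subgroup $D\subseteq G$, the scheme $\xi/D$ is \'etale over $\xi/G$ and is a finite sum of spectra of fields as in \eqref{bound}. Thus
$$H^q\big((M^*)^D\big)=H^q(\xi/D;A)=0\qquad\text{for }q>n.$$
For $D=1$, this says that $M^n\to M^{n+1}\to\cdots$ is an injective resolution of $K:=\Ker(M^n\to M^{n+1})$. For general $D$, it then says that $H^r(D;K)=0$ for $r\geq1$. So $K$ is negligible by (E). Finally $M^*$ is quasi-isomorphic to the bounded complex $M^0\to\cdots\to M^{n-1}\to K$, and lemma \ref{formal} shows that it is negligible.
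\end{proof}

\subsection{From points to schemes.}
Let $X$ be a noetherian $G$-scheme and $C$ a stable reduced closed subscheme. For a sheaf $I$ on $X$, put $\Gamma_C(I):=\Ker(I(X)\to I(X-C))$. Letting $x$ run over the generic points of $C$, we obtain two $G$-schemes
$$\xi:=\coprod_x\Spec k(x)\ \subseteq\ P:=\coprod_x\Spec\mathcal O^h_{X,x}.$$
Since the ideal of $C$ in $\mathcal O_{X,x}$ is the maximal ideal, we have $P\times_XC=\xi$.

\begin{lem}\label{four}
For an injective $G$-sheaf $I$, the natural sequence of $\ZZ[G]$-modules
$$0\to\varinjlim_B\Gamma_B(I)\to\Gamma_C(I)\to I(P)\to I(P-\xi)\to0$$
is exact, where $B$ runs over the stable nowhere dense closed subsets of $C$.
\end{lem}

\begin{proof}
Exactness is a statement about abelian groups. Let $c:C\to X$ be the inclusion and $J:=c^!I$, so that $c_*J$ is the subsheaf of sections of $I$ supported in $C$, and $J(C)=\Gamma_C(I)$. The sheaf $J$ is injective, as $c^!$ is right adjoint to the exact functor $c_*$. For an injective sheaf, restriction to an open subscheme is surjective. Hence for $B$ as above and $U$ \'etale over $X$, writing $U_C:=U\times_XC$, we have exact sequences
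\begin{gather*}
0\to\Gamma_B(I)\to J(C)\to J(C-B)\to0,\\
0\to J(U_C)\to I(U)\to I(U-U_C)\to0.
\end{gather*}
The $C-B$ are cofinal among the dense open subsets of $C$. So are the dense affine open subsets, whose limit is $\xi$. Also, $P$ is a limit of affine schemes $U$ \'etale over $X$, and then $U_C$ and $U-U_C$ have limits $\xi$ and $P-\xi$. By (A), the two sequences become in the limit
\begin{gather*}
0\to\varinjlim\Gamma_B(I)\to\Gamma_C(I)\to J(\xi)\to0,\\
0\to J(\xi)\to I(P)\to I(P-\xi)\to0,
\end{gather*}
and it remains to splice them.
\end{proof}

\begin{thm}\label{vanishing}
If $F$ is a pointwise trivial $G$-sheaf on a noetherian $G$-scheme $X$, then $\Hh^*_G(X;F)=0$.
\end{thm}

\begin{proof}
We argue by induction on $\dim X$ in the well-ordered set $\{-1,0,1,\dots,\infty\}$, the value $-1$ being that of the empty scheme. Let $I^*$ be an injective resolution of $F$ in $Ab(G;X)$. We show by noetherian induction that $\Gamma_C(I^*)$ is negligible for every stable closed subset $C$; the case $C=X$ is the theorem. We may assume $C\neq\emptyset$. By lemmas \ref{four} and \ref{formal}, it suffices to check that the three other complexes in the sequence of lemma \ref{four} are negligible.
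\begin{itemize}
\item The complex $\varinjlim\Gamma_B(I^*)$ is negligible by the noetherian induction, since $B\subsetneq C$.
\item The complex $I^*(P)$ computes $\Hh^*_G(P;F)$, by \eqref{compute}. By (B) and lemma \ref{formal}, this group is $\Hh^*_G(\xi;F)$, which is zero by hypothesis.
\item The complex $I^*(P-\xi)$ computes $\Hh^*_G(P-\xi;F)$, by \eqref{compute}. The residue extensions of $P\to X$ are separable algebraic, so $F$ is pointwise trivial on $P-\xi$. By (C), this scheme is noetherian of dimension $\max_x\dim\mathcal O_{X,x}-1$. This number is finite, and smaller than $\dim X$, so the induction on the dimension applies.\qedhere
\end{itemize}
\end{proof}

\subsection{Localization and henselization.}
Let $X$, $Z$ and $F$ be as in the introduction. On a stable affine open subset, $Z$ is the union of the fixed loci of the elements $g\neq1$. So it is closed and stable, and we give it the reduced structure. The action on $X':=X-Z$ is admissible and without inertia, so that (D) and definition \ref{adapted} apply to $X'$.

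As in \cite{Morin}, an \emph{\'etale neighbourhood} of $Z$ is an affine \'etale morphism $\varphi:U\to X$ which is an isomorphism over $Z$. Such a $U$ is of finite type over $X$, hence noetherian. Let $\mathcal V$ be the category of these neighbourhoods, and $\mathcal V_G$ that of neighbourhoods with a compatible action of $G$, with equivariant maps. Both have fibre products and the final object $X$, so both are cofiltered.

The forgetful functor $\mathcal V_G\to\mathcal V$ has a right adjoint. It sends $U$ to the fibre product over $X$ of the translates $g\circ\varphi:U\to X$, on which $G$ acts by $(hu)_g=u_{h^{-1}g}$. Indeed, an $X$-morphism $f:V\to U$ with $V\in\mathcal V_G$ has the unique equivariant lift $v\mapsto(f(g^{-1}v))_g$. The forgetful functor is therefore cofinal for projective limits. Thus $\widetilde Z=\varprojlim_{\mathcal V_G}U$, which defines the action of $G$ on $\widetilde Z$.

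\begin{proof}[Proof of the localization theorem]
Consider the exact sequence of $G$-sheaves
$$0\to N\to F\to i_*i^*F\to0.$$
The sheaf $N$ is zero on $Z$ and equal to $F$ on $X'$. Every $G$-point of $X$ is the sum of a $G$-point of $Z$ and a $G$-point of $X'$, so $N$ is pointwise trivial by proposition \ref{fields}. Theorem \ref{vanishing} gives $\Hh^*_G(U;N)=0$ for every $U\in\mathcal V_G$. Direct image by the closed immersion $Z\to U$ is exact and preserves injective $G$-sheaves. The long exact sequence on $U$ therefore shows that restriction is an isomorphism
$$\Hh^*_G(U;F)\xrightarrow{\ \sim\ }\Hh^*_G(Z;i^*F).$$
For $U=X$, this is the composite of the two morphisms of the theorem. Moreover, \eqref{compute}, (A) and lemma \ref{formal} give
$$\Hh^*_G(\widetilde Z;\phi^*F)=\varinjlim_{U\in\mathcal V_G}\Hh^*_G(U;F)\xrightarrow{\ \sim\ }\Hh^*_G(Z;i^*F).$$
So the second morphism is an isomorphism, and hence so is the first.
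\end{proof}

\section{Conclusion.}

\subsection{Comparison of the proofs.}
Lemma \ref{four} and theorem \ref{vanishing} take the place of four parts of the original proof: the equivariant Godement resolution (section 2.3 of \cite{Morin}), the transfer of adaptedness to \'etale $X'$-schemes (corollary 3.5), the invariance under \'etale neighbourhoods (theorem 3.8), and the theorem of Gabber and Huber. Free actions have to be studied only over fields, and the only henselian schemes whose cohomology we need to know in advance are local ones.

\subsection{Comparison of the hypotheses.}

\subsubsection{}
The torsion hypothesis enters \cite{Morin} because $\widetilde Z$ and $Z$ are compared in ordinary cohomology, where it is really needed. For example, let $G=(\ZZ/2\ZZ)^2$ act on the torus $X=\mathbb G_{m,\mathbb C}^2$ by inverting the coordinates. Then $Z$ is a cycle of four curves, so $H^1(Z;\ZZ)\neq0$, whereas $H^1(\widetilde Z;\ZZ)=0$ because $\widetilde Z$ is a limit of normal noetherian schemes. The sheaf $\ZZ$ is nevertheless adapted on $X'$, so the modified equivariant groups of $\widetilde Z$ and $Z$ agree.

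\subsubsection{}
Adaptedness was used only through \eqref{bound}, and there the integer $n$ may depend on $y$, since a $G$-point has finite image. The strict cohomological dimension of a field exceeds its cohomological dimension by at most one. The localization theorem thus holds for \emph{every} $G$-sheaf as soon as each residue field of $X'/G$ has finite cohomological dimension. Some finiteness is necessary: for complex conjugation acting on $X=\Spec\mathbb C$, the locus $Z$ is empty while $\Hh^0_G(X;\ZZ)=\ZZ/2\ZZ$.

\end{document}
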